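\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eqref}[1]{(\ref{#1})}
\newcommand{\tfrac}[2]{{\textstyle\frac{#1}{#2}}}
\newcommand{\dint}{\int\!\!\!\int}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfr}{\mathsf r}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Barenblatt asymptotics for the Muskat problem]{Muskat gravity currents approach delayed Barenblatt profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite volume of heavy fluid spreading over the bottom of a porous medium, under a lighter fluid, is commonly described by a Barenblatt solution of the porous medium equation. We derive this description from the two-phase Muskat problem. In any dimension and for any viscosity ratio, every global weak solution whose interface is a bounded graph, with finite mass and second moment, converges to the Barenblatt solution at the optimal rate. The interface may be discontinuous and may touch the bottom. The proof relies on a system which couples the relative entropy with the second moment. For planar flows, it shows that the best matching Barenblatt profile has a delay of order $t^{1/3}$, with an explicit coefficient which depends only on the mass and on the viscosity ratio. We also construct global solutions for planar flows with equal viscosities and small slopes.
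\end{abstract}

\pacs{Primary: 02.30.Jr; 47.56.+r. Secondary: 02.30.Sa; 02.30.Xx}

\bigskip{\small\noindent\emph{Keywords:} Muskat problem; gravity currents; Dupuit approximation; second moment; relative entropy; intermediate asymptotics; Barenblatt profiles; delay}\bigskip

In 1863, J.~Dupuit proposed in \cite{Dupuit} to compute shallow groundwater flows as if the pressure were hydrostatic. From this hypothesis, J.~Boussinesq \cite{Boussinesq} obtained the equation
\be{PME}
f_t=\nabla\cdot(f\,\nabla f)\quad(t,x)\in\R^+\times\R^d
\ee
for the height $f$ of the fluid above a horizontal impermeable bed. The spreading of a mass $M$ is then described by the solution of G.I.~Barenblatt \cite{Ba52},
\[
\mathfrak B(t,x)=\frac{\big(R(t)^2-|x|^2\big)_+}{2\,(d+2)\,t}\;,\quad R(t)=\left(\frac{(d+2)^2\,M\,t}{\omega_d}\right)^{\frac1{d+2}},
\]
where $\omega_d$ is the volume of the unit ball of $\R^d$.

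Without Dupuit's hypothesis, one has to solve the \emph{Muskat problem} in the half-space $\HH=\{(x,y)\in\R^d\times\R:y>0\}$. A heavy fluid of viscosity $1$ lies below the graph of $f$, and a light fluid of viscosity $\mu>0$ lies above it. With
\[
\rho:=\mathbf 1_{\{0<y<f(t,x)\}}\quad\mbox{and}\quad a:=\rho+\mu\,(1-\rho)\;,
\]
Darcy's law and incompressibility read, in suitable units,
\be{Darcy}
a\,u=-\,\nabla_{x,y}\,\sfp-\rho\,\mathbf e_y\;,\quad\dint_\HH u\cdot\nabla_{x,y}\,\varphi=0
\ee
for all $\varphi$ with $\nabla_{x,y}\,\varphi\in\mathrm L^2(\HH)$. This determines $u\in\mathrm L^2(\HH)$ as soon as $f$ is integrable. By a \emph{solution} we mean a measurable function $f\ge0$, bounded in $\mathrm L^1\cap\mathrm L^\infty(\R^d)$ uniformly for $t\ge0$, such that
\be{Weak}
\dint_\HH\big(\rho(t)-\rho(0)\big)\,\varphi=\int_0^t\dint_\HH\rho\,u\cdot\nabla_{x,y}\,\varphi
\ee
for all $t>0$ and $\varphi\in C^1_c(\overline\HH)$. No regularity of $f$ is required.

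Since a spreading layer becomes thin, one expects $f$ to behave like $\mathfrak B$ for large times. This expectation underlies the theory of gravity currents in porous media, see \cite{HW}, but to our knowledge it has not been proved, even without a rate. Our main result is the following. We denote by $W_2$ the quadratic Wasserstein distance.

\begin{theorem}\label{Thm:Main}
Let $d\ge1$ and $\mu>0$. Let $f$ be a solution of \eqref{Darcy}--\eqref{Weak} whose initial datum has mass $M>0$ and finite second moment. Then the centre of mass $\bar x(t)$ has a limit $x_\infty$ and, as $t\to+\infty$,
\begin{eqnarray*}
&&t^{\frac1{d+2}}\,\|f(t,\cdot)-\mathfrak B(t,\cdot-x_\infty)\|_{\mathrm L^1(\R^d)}\to0\;,\\
&&W_2\big(f(t,\cdot),\mathfrak B(t,\cdot-x_\infty)\big)\to0\;.
\end{eqnarray*}
\end{theorem}
It follows that $t^{1/(d+2)}\,\|f-\mathfrak B\|_{\mathrm L^1}$ converges to a positive multiple of $|x_\infty|$. Hence $f$ converges to $\mathfrak B$ at the rate $t^{-1/(d+2)}$, and this rate is optimal.

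Following J.~Dolbeault and G.~Toscani \cite{DT}, let us call \emph{best matching} the Barenblatt profile which has the same mass, centre and second moment as $f(t,\cdot)$. Its \emph{delay} $\delta(t)$ is defined by
\[
\int_{\R^d}|x-\bar x(t)|^2\,f(t,x)\,dx=\int_{\R^d}|x|^2\,\mathfrak B\big(t-\delta(t),x\big)\,dx\;.
\]
\begin{theorem}\label{Thm:Delay}
Under the assumptions of Theorem~\ref{Thm:Main}, if $d=1$, then
\[
\delta(t)\sim\frac{5\,\mu}{2\,\pi}\left(\frac{9\,M\,t}2\right)^{1/3}\quad\mbox{as}\quad t\to+\infty\;.
\]
\end{theorem}
The delay studied in \cite{DT} for the fast diffusion equation is a constant determined by the shape of the initial datum. Here the delay diverges, and the shape plays no role at leading order. It is caused by the motion of the light fluid, which \eqref{PME} neglects.

Both theorems assume that the interface remains a bounded graph. Interfaces can turn over \cite{CCFGL} and more general weak solutions can mix the two fluids \cite{Sz}; we say nothing about these situations. We do not prove existence for general $d$ and $\mu$, nor uniqueness. In the following case, the assumption can be replaced by a condition on the initial datum.
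\begin{theorem}\label{Thm:Existence}
Let $d=1$ and $\mu=1$. There is a constant $m_0>0$ such that any nonnegative $f_0\in\mathrm L^1(\R)$ with $\|f_0'\|_\infty\le m_0$ is the initial datum of a solution of \eqref{Darcy}--\eqref{Weak}.
\end{theorem}

The idea that we take from \cite{DT} is to write a system for the relative entropy and the second moment, and to read the delay from it. For the Muskat problem such a system is not closed, and its errors have to be smaller than the relative entropy itself. Three facts make this possible.
\begin{enumerate}
\item The pressure provides a regularization of the interface. With it, the error in Dupuit's approximation is bounded by the relative entropy and its production, for an arbitrarily rough graph.
\item The light fluid slows down both the growth of the second moment and the decay of the potential energy. The two effects cancel in the relative entropy, but not in the second moment.
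\item A local energy estimate prevents small drops from carrying a significant second moment to infinity.
\end{enumerate}

\medskip For \eqref{PME}, convergence rates by entropy methods go back to \cite{CT,Otto,DD}. For the Muskat problem, global solutions and decay rates are known for perturbations of a flat interface, see for instance \cite{CCGS,PS}; the linearized equation then governs the decay. The closest work on our setting is due to A.~Zlato\v s \cite{Zlatos}, for $d=\mu=1$. He allows the interface to touch the bottom, proves maximum principles for the potential energy and the slope, and shows that small smooth solutions can become singular in finite time. This is one reason for considering weak solutions. Thin film equations have been derived on finite time intervals from one-phase Darcy flows with surface tension in \cite{GO,BG}. Self-similar asymptotics and the limit towards \eqref{PME} are established in \cite{LM1,LM2} for the thin film Muskat system, in which the hydrostatic approximation has already been made.

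In applications such as the intrusion of salt water or, upside down, the storage of carbon dioxide under a cap rock, the ambient fluid has a viscosity which is not small. Theorem~\ref{Thm:Main} says that this viscosity can be ignored at leading order in a deep medium. Theorem~\ref{Thm:Delay} gives the resulting error on the age of a planar current.

\section{Second moment and relative entropy}\label{Sec1}

In Sections~\ref{Sec1}--\ref{Sec4}, $f$ is as in Theorem~\ref{Thm:Main} and $A:=\sup f$. Positive constants $c$, $C$ may depend on $d$, $\mu$ and $f$, but not on time. Estimates are meant for almost every large time.

\subsection{Self-similar variables}

The choice $\varphi=\sfp$ in \eqref{Darcy} gives $\dint a\,|u|^2=-\dint\rho\,u_y$, so that $u$ is bounded in $\mathrm L^2(\HH)$. By truncation and Gronwall's lemma, the mass is conserved, the second moment stays finite, and \eqref{Weak} extends to locally Lipschitz test functions, possibly depending on time, whose gradient grows at most linearly.

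The problem and the statements are invariant under $f\mapsto\lambda\,f(t/\lambda,x/\lambda)$. We may thus assume that $M=\omega_d/(d+2)$, that is, $R^{d+2}=(d+2)\,t$. Let $\tau:=\log R$, $\varepsilon:=R^{-d-1}$ and
\[
h(\tau,x):=R^d\,f(t,R\,x)\;,\quad p(\tau,x,y):=R^d\,\sfp(t,R\,x,R^{-d}\,y)\;.
\]
The Barenblatt solution becomes $B(x):=\frac12\,(1-|x|^2)_+$. We keep the notation $\rho$ and $a$ in the new variables, and write $\nabla$ for the gradient in $x$. Then \eqref{Darcy} becomes
\be{Incomp}
\dint\frac1a\left[\nabla p\cdot\nabla\varphi+\varepsilon^{-2}\,(\partial_yp+\rho)\,\partial_y\varphi\right]=0\;.
\ee
The horizontal \emph{flux} and the \emph{dissipation} are
\[
q:=-\int_0^h\nabla p\,dy\;,\quad D:=\dint\frac1a\left[\,|\nabla p|^2+\varepsilon^{-2}\,|\partial_yp+\rho|^2\right].
\]
Let $E:=\frac12\int h^2$ and $\Theta:=\int|x|^2\,h$. Their values for $B$ satisfy $\Theta_B=d\,E_B$. Testing \eqref{Weak} with $y$ and with functions of $x$, we find
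\be{Balance}
\frac{dE}{d\tau}=d\,E-D\;,\quad\frac d{d\tau}\int\varphi\,h=\int\nabla\varphi\cdot(q-x\,h)\;.
\ee
The \emph{relative moment} is $\cK:=\frac12\,(\Theta-\Theta_B)$ and the \emph{relative entropy} is
\[
\cF:=E-E_B+\cK=\frac12\int|h-B|^2+\frac12\int(|x|^2-1)_+\,h\;.
\]
Since $\|h-B\|_1=2\int(B-h)_+$, we have
\be{CK}
\|h-B\|_1^2+\|h-B\|_2^2+\int_{|x|>2}|x|^2\,h\le C\,\cF\;.
\ee

\subsection{A transport inequality with a remainder}

Let $T$ be the optimal map from $h$ to $B$, which we extend to $\R^d$ as the gradient of a convex function with $|T|\le1$. Let $X$ be the optimal map from $B$ to $h$, and $W:=W_2(h,B)$. We recall from \cite{McCann} that the derivatives of these maps are nonnegative symmetric matrices of measures, whose absolutely continuous parts satisfy $h=B(T)\det\nabla T$ a.e.~on $\{h>0\}$ and $B=h(X)\det\nabla X$ a.e.~on $\{B>0\}$. We claim that
\be{Talagrand}
\cT:=\cF-\tfrac12\,W^2\ge0
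\ee
and that, if $\cF\le1$ and $\Lambda\ge2$,
\be{Remainder}
W^2\le\frac1M\,\Big|\int x\,h\,\Big|^2+C\,\Lambda\,\cT+C\int_{|x|>\Lambda}|x|^2\,h\;.
\ee
Inequality \eqref{Talagrand} is well known \cite{Otto}, and \eqref{Remainder} adapts an argument used in \cite{CE} for log-concave measures.

Let $v:=X-x$. We have $E=\frac12\int B^2/\det\nabla X$ and $\cK=\frac12\,W^2+\int B\,x\cdot v$. Since $B\,x=-\frac12\,\nabla B^2$, an integration by parts, justified by approximating $B$ with $(B-s)_+$, gives
\[
2\,\cT=\int B^2\left(\frac1{\det\nabla X}-1+\mathrm{tr}\,\nabla v\right)dx+\int B^2\,\mathrm{tr}\,D^sv\;,
\]
where $D^sv\ge0$ is the singular part of $Dv$. The bracket is at least $\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $\nabla X$. With $\Psi(s):=\sqrt{1+s^2}-1$, we obtain
\[
\int B^2\,\Psi(|\nabla v|)\,dx+\int B^2\,|D^sv|\le C\,\cT\;,
\]
and in particular \eqref{Talagrand}.

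If $0$ is a median of $g$ for the measure $B\,dx$, then $\int B\,|g|\le C\int B^2\,|Dg|$. This follows from Poincar\'e's inequality in a smaller ball and an integration along rays, because $\int_r^1(1-s)\,ds=\frac12\,(1-r)^2$. We apply it to $g=\Psi(v_i-z_i)\,\mathrm{sign}(v_i-z_i)$, where $z_i$ is a median of $v_i$. For any $\eta>0$ we have $|\Psi'(s)|\,s'\le\eta\,\Psi(s)+C_\eta\,\Psi(s')$ for all $s\in\R$ and $s'\ge0$. Taking $\eta$ small, we get
\[
\int B\,\Psi(v_i-z_i)\le C\,\cT\;.
\]
If $\cF\le1$, then $|z|\le C$. Hence $|v_i-z_i|^2\le C\,\Lambda\,\Psi(v_i-z_i)$ where $|X|\le\Lambda$, and $|v-z|\le C\,|X|$ elsewhere. Since $W^2-\frac1M\,|\int x\,h|^2\le\int B\,|v-z|^2$, this proves \eqref{Remainder}.

We also note that $B^2\le2\,h+2\,|h-B|^2$, so that \eqref{CK} and \eqref{Talagrand} imply
\be{Maps}
\|B\,(T-x)\|_2^2+\|h\,T-B\,x\|_2^2\le C\,\cF\;.
\ee

\subsection{Splitting the dissipation}

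As in the transport proofs of sharp Gagliardo--Nirenberg inequalities \cite{CNV}, we compare the horizontal velocity with $T$. Let
\[
\cG:=\dint\rho\,|\nabla p+T|^2\;,\quad\cR:=D-\dint\rho\,|\nabla p|^2\;.
\]
Thus $\cR\ge0$ is the dissipation due to the light fluid and to the vertical motion of the heavy one. Expanding the square gives
\be{Split}
D=\cG+\cR+2\int T\cdot q-\Theta_B\;.
\ee
Errors will be measured in terms of
\[
N:=\cF+\cG+\cR+R^{-2}\;.
\]
We shall often use the fact that $1\le R\,\sqrt N$.

\section{Dupuit's approximation for rough interfaces}\label{Sec2}

\subsection{Hydrostatic pressure}

Let $Y:=2\,A\,R^d$, so that $h\le Y/2$. We define $\Pi(x):=p(x,Y)$, $P:=p-\Pi$ and
\[
b(x):=\int_0^Y|\partial_yp+\rho|\,dy\;,\quad j(x):=\int_0^Y|\nabla p+\rho\,T|^2\,dy\;.
\]
An integration along vertical lines shows that
\be{Hydro}
\big|P(x,y)-(h(x)-y)_+\big|\le b(x)\quad\mbox{for}\quad0\le y\le Y\;.
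\ee
Moreover,
\be{Basic}
\|j\|_1\le C\,N\;,\quad\|b\|_2^2\le C\,R^{-d-2}\,N\;,\quad\|\nabla\Pi\|_2^2\le C\,R^{-d}\,N\;.
\ee
The first bound follows from the definitions, and the second one from $\|b\|_2^2\le C\,\varepsilon^2\,Y\,\cR$. For the third one, observe that $\sfp$ is harmonic with square integrable gradient above the height $A$. By the Fourier transform, $\|\nabla p(\cdot,y)\|_2$ is therefore nonincreasing for $y>Y/2$, and it suffices to average its square over $(Y/2,Y)$.

For $0<s\le Y$, the function $P_s:=\frac1s\int_0^sP\,dy$ belongs to $\mathrm H^1_{\rm loc}(\R^d)$ and satisfies
\be{Ps}
h-s-b\le P_s\le h+b\;,\quad|\nabla P_s|\le1+\sqrt{j/s}+|\nabla\Pi|\;.
\ee
It will serve as a regularization of $h$.

\subsection{The effect of the light fluid}

Let $\phi(x,z)$ be the harmonic function on $\HH$ whose Fourier transform in $x$ is $-|\xi|^{-1}\,e^{-|\xi|z}\,\widehat\beta(\xi)$, where $\beta:=\nabla\cdot(B\,x)$. For any $g$ with square integrable gradient,
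\be{Neumann}
\dint_\HH\nabla_{x,z}\,\phi\cdot\nabla_{x,z}\,g=-\int\beta(x)\,g(x,0)\,dx\;.
\ee
The trace $\phi_0:=\phi(\cdot,0)$ has its gradient in $\mathrm L^2(\R^d)$. We define
\be{cd}
c_d:=\dint_\HH|\nabla_{x,z}\,\phi|^2=\int B\,x\cdot\nabla\phi_0=\int\frac{|\widehat\beta(\xi)|^2}{|\xi|}\,\frac{d\xi}{(2\pi)^d}
\ee
and $\cV:=\int B\,x\cdot\nabla\Pi$. Apply \eqref{Neumann} to $g(x,z)=p(x,Y+z/\varepsilon)$, whose Dirichlet integral is at most $\mu\,\varepsilon\,\cR$. We get $\cV^2\le c_d\,\mu\,\varepsilon\,\cR$, and hence
\be{R0}
\cR_0:=\cR-2\,\cV+c_d\,\mu\,\varepsilon\ge0\;.
\ee
Next we take $\varphi=\phi(x,\varepsilon\,(y-Y)_+)$ in \eqref{Incomp}. The region $\{y>Y\}$ contributes $\cV/(\mu\,\varepsilon)$, so that
\[
\frac\cV{\mu\,\varepsilon}=\int h\,T\cdot\nabla\phi_0-\dint_{y<Y}\frac1a\,(\nabla p+\rho\,T)\cdot\nabla\phi_0\;.
\]
By \eqref{Maps} and \eqref{Basic}, the right-hand side is $c_d+O(\sqrt{Y\,N})$. Since $\varepsilon\,\sqrt Y\le C\,R^{-3/2}$, we conclude that
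\be{V}
\cV=c_d\,\mu\,\varepsilon+O(R^{-1/2}\,N)\;.
\ee

\subsection{The height far from the origin}

We claim that
\be{Tall}
\int(h-3\,s)_+^2\le C\,\frac Ns\quad\mbox{for all}\quad s\ge1\;.
\ee
We may assume that $s\le Y$. Let $g:=(P_s-2\,s)_+$. By \eqref{Ps},
\[
(h-3\,s)_+-b\le g\le(h-2\,s)_++b
\]
and $\{g>0\}\subset\{h>s\}\cup\{b>s\}$. On $\{h>s\}$ we have $h\le2\,(h-B)$, so this set has measure at most $8\,\cF/s^2$ and carries a mass at most $\min\{M,8\,\cF/s\}$. Together with \eqref{Basic} and \eqref{Ps}, this yields
\[
\|\nabla g\|_2^2+\|(h-2\,s)_+\|_1^2+\|b\|_2^2\le C\,N/s\;.
\]
If $\psi$ is a fixed mollifier, then $\|g-g*\psi\|_2\le C\,\|\nabla g\|_2$ and $\|g*\psi\|_2\le C\,\|(h-2\,s)_+\|_1+\|b\|_2$. This proves \eqref{Tall}.

We combine \eqref{CK} with \eqref{Tall}, first for $s=\lambda$ and then integrated over $s\in(1,Y)$. For all $\lambda\ge2$, we obtain
\be{Far}
\int_{|x|>\lambda}h^2\le C\,\frac N\lambda\;,\quad\int_{|x|>2}h^3\le C\,N\log R\;.
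\ee

\subsection{The dissipation far from the origin}

For $n\ge1$, let $D_n$ be the part of the integral $D$ which comes from the region $\max\{|x|,\varepsilon\,y\}>2^n$. With $\zeta_0(s):=\min\{1,(s-1)_+\}$, let
\[
H_n:=\frac12\int\zeta_0(2^{-n}\,|x|)\,h^2\;.
\]
By \eqref{Far}, $H_n\le C\,2^{-n}\,N$. By \eqref{CK}, $D_1\le\cR+2\,\cG+2\int_{|x|>2}h\le C\,N$.

Let us return for a moment to the original variables. Set $r:=2^n\,R(t)\ge2\,A$, $\zeta:=\zeta_0(\max\{|x|,y\}/r)$ and $\Omega:=\{r<\max\{|x|,y\}<2\,r\}\cap\HH$. Let $\bar\sfp$ be the average of $\sfp$ on $\Omega':=\Omega\cap\{y>A\}$. We use $\zeta\,y$ in \eqref{Weak} and $\zeta\,(\sfp-\bar\sfp)$ in \eqref{Darcy}. Since $\zeta_t\le0$,
\[
\frac d{dt}\dint\zeta\,y\,\rho+\dint\zeta\,a\,|u|^2\le\frac1r\dint_\Omega\big(|\sfp-\bar\sfp|+y\,\rho\big)\,|u|\;.
\]
The domains $\Omega'/r$ are connected and uniformly Lipschitz, and $\nabla_{x,y}\,\sfp=-\mu\,u$ in $\Omega'$, so that Poincar\'e's inequality applies there. For $y<A$ we have
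\[
|\sfp(x,y)-\sfp(x,y+A)|\le(f(x)-y)_++\int_0^{2A}a\,|u|\,dy'\;.
\]
Therefore
\[
\dint_\Omega\big(|\sfp-\bar\sfp|+y\,\rho\big)^2\le C\,r^2\dint_\Omega a\,|u|^2+C\int_{|x|>r}f^3\;.
\]
In self-similar variables, and using \eqref{Far}, we arrive at
\[
\frac{dH_n}{d\tau}\le d\,H_n-D_{n+1}+C_1\,(D_n-D_{n+1})+C\,4^{-n}\,N\log R\;,
\]
with constants independent of $n$. As in the hole-filling method \cite{Widman}, we choose $\theta\in(1,2)$ such that $C_1\,\theta<1+C_1$, and define
\[
H:=\sum_{n\ge1}\theta^n\,H_n\;,\quad D_*:=\sum_{n\ge1}\theta^n\,D_n\;.
\]
Multiply the inequality by $\theta^n$, sum over $n\le n_1$, integrate in time and let $n_1\to+\infty$. This shows that $D_*$ is locally integrable and that, in integrated form,
\be{Hole}
\frac{dH}{d\tau}+c\,D_*\le C\,N\log R\;,\quad\mbox{with}\quad H\le C\,N\;.
\ee

\subsection{The flux}

Let $\gamma:=(\log_2\theta)/(16\,d+16)$ and
\[
\sfr:=R^{-\gamma}\,(N+D_*)\;.
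\]
The main estimates of this section are the following. For any $1$-Lipschitz vector field $S$ with $|S(0)|\le1$, and uniformly in $S$,
\be{Flux1}
\int S\cdot q=\frac12\int h^2\,\nabla\cdot S-\int B\,S\cdot\nabla\Pi+O(\sfr)\;.
\ee
For the optimal map,
\be{Flux2}
\int T\cdot q\ge(d+1)\,E-E_B-\cV-C\,\sfr\;.
\ee

To prove them, let $\eta:=R^{-5/2}$, $\sigma:=\eta+b$ and
\[
k:=\min\{Y,(P_\eta)_+\}\;,\quad\Phi(x):=\int_0^{k(x)}P_+(x,y)\,dy\;.
\]
By \eqref{Ps}, $|k-h|\le\sigma$. By \eqref{Hydro}, the set $I_x:=\{y\in(0,k):P(x,y)>0\}$ contains $(0,h-\sigma)$ and is contained in $(0,h+\sigma)$. In addition,
\be{Phi}
\tfrac12\,(h-\sigma)_+^2\le\Phi\le\tfrac12\,(h+2\,\sigma)^2\;,\quad P_+(x,k(x))\le2\,\sigma\;.
\ee
The function $\Phi$ belongs to $\mathrm W^{1,1}_{\rm loc}(\R^d)$, with
\[
\nabla\Phi=\int_{I_x}\nabla P\,dy+P_+(x,k)\,\nabla k\;.
\]
To see this, approximate $P_+$ in $\mathrm H^1_{\rm loc}$ by smooth functions, which then also converge in $\mathrm L^2_{\rm loc}(\R^d;C[0,Y])$. On the other hand, $q+h\,\nabla\Pi=-\int_0^h\nabla P\,dy$. The sets $I_x$ and $(0,h)$ differ by a set of measure at most $2\,\sigma$, and $\sqrt{\sigma\,j}\le\sigma\,\sqrt{j/\eta}$. Hence
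\be{Dupuit}
q=-\,\nabla\Phi-h\,\nabla\Pi+w\;,\quad|w|\le C\,\sigma\,\big(1+\sqrt{j/\eta}+|\nabla\Pi|\big)\;.
\ee

Let $L:=R^{1/(8d+8)}$ and $U:=\{|x|<2\,L\}$. From \eqref{Basic} and $1\le R\,\sqrt N$ we deduce
\begin{eqnarray*}
&&\|\sigma\|_{\mathrm L^2(U)}\le C\,L^{d/2}\,R^{-3/2}\,\sqrt N\;,\\
&&\big\|1+\sqrt{j/\eta}+|\nabla\Pi|+h+\sigma\big\|_{\mathrm L^2(U)}\le C\,L^{d/2}\,R^{5/4}\,\sqrt N\;,
\end{eqnarray*}
so that
\be{Errors}
L\int_U\big(|w|+h\,\sigma+\sigma^2\big)\le C\,L^{d+1}\,R^{-1/4}\,N\le C\,\sfr\;.
\ee
Take $n$ such that $2^n\le L<2^{n+1}$. By the Cauchy--Schwarz inequality, \eqref{CK} and \eqref{Far},
\be{Outside}
\int_{|x|>L}\big(|x|\,|q|+h^2\big)\le C\,\sqrt{\cF\,\theta^{-n}\,D_*}+C\,\frac NL\le C\,\sfr\;.
\ee

Now let $\chi:=1-\zeta_0(|x|/L)$. By \eqref{Outside} we may replace $S$ and $T$ by $\chi\,S$ and $\chi\,T$ on the left-hand sides of \eqref{Flux1} and \eqref{Flux2}, and then insert \eqref{Dupuit}. The contribution of $w$ is $O(\sfr)$ by \eqref{Errors}. By \eqref{CK} and \eqref{Maps},
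\[
\|\chi\,h\,S-B\,S\|_2+\|\chi\,h\,T-B\,x\|_2\le C\,L\,\sqrt\cF\;.
\]
In view of \eqref{Basic}, the contributions of $-\,h\,\nabla\Pi$ are thus $-\int B\,S\cdot\nabla\Pi$ and $-\,\cV$ respectively, up to $O(\sfr)$. By \eqref{Phi}, \eqref{Errors} and \eqref{Outside},
\[
\int\Phi\,\nabla\cdot(\chi\,S)=\frac12\int h^2\,\nabla\cdot S+O(\sfr)\;,
\]
which proves \eqref{Flux1}.

Since $\chi\,\Phi\ge0$ and $\nabla\cdot T$ is a nonnegative measure, a mollification and Fatou's lemma give
\[
-\int\chi\,T\cdot\nabla\Phi\ge\int\chi\,\Phi\,\mathrm{tr}\,\nabla T+\int\Phi\,T\cdot\nabla\chi\;.
\]
The last term is $O(\sfr)$. With $g:=(h-\sigma)_+\le h$, two applications of the arithmetic-geometric inequality yield, a.e.~on $\{h>0\}$,
\[
\Phi\,\mathrm{tr}\,\nabla T\ge\frac d2\,g^2\left(\frac g{B(T)}\right)^{1/d}\ge\frac{d+1}2\,g^2-\frac12\,h\,B(T)\;.
\]
As $\frac12\int\chi\,g^2=E+O(\sfr)$ and $\frac12\int h\,B(T)=E_B$, this proves \eqref{Flux2}.

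\section{Large time asymptotics}\label{Sec3}

\subsection{A system for the relative entropy and the second moment}

Primes now denote derivatives with respect to $\tau$. Estimate \eqref{Flux1} with $S=x$ reads
\be{Virial}
\int x\cdot q=d\,E-\cV+O(\sfr)\;.
\ee
By \eqref{Balance}, $\cK'=\int x\cdot q-\Theta$ and $\cF'=d\,E-D+\cK'$. Inserting \eqref{Split}, \eqref{Flux2} and \eqref{Virial}, we find
\[
\cF'\le-\,2\,\cF-\cG-\cR+\cV+C\,\sfr\;.
\]
According to \eqref{R0} and \eqref{V}, $\cR-\cV=\cR_0+O(\sfr)$. This is the cancellation announced in the introduction. With $\cJ:=\cG+\cR_0\ge0$, we obtain
\be{System}
\left\{\begin{array}{l}
\cF'+2\,\cF\le-\,\cJ+C\,\sfr\\[4pt]
\cK'+(d+2)\,\cK=d\,\cF-c_d\,\mu\,\varepsilon+O(\sfr)
\end{array}\right.
\ee
The same two relations show that $N\le C\,(\cF+\cJ+R^{-2})$ for large times.

\subsection{Relative entropy: the optimal rate}

Let $\mathcal L:=R^2\,\cF+C_2\,R^{2-\gamma}\,H$, and recall that $R=e^\tau$. If $C_2$ is large enough, then \eqref{Hole} and \eqref{System} imply that, for $\tau$ larger than some $\tau_0$,
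\begin{eqnarray*}
\mathcal L'&\le&-\,R^2\,\cJ-R^{2-\gamma}\,D_*+C\,R^{2-\gamma}\,N\log R\\
&\le&-\,\tfrac12\,R^2\,\cJ-R^{2-\gamma}\,D_*+C\,R^{-\gamma/2}\,(\mathcal L+1)\;.
\end{eqnarray*}
By Gronwall's lemma, $\mathcal L$ is bounded and the two negative terms are integrable. Hence
\be{Rate}
R^2\,\cF\le C\;,\quad R^2\,N\le C\,(1+R^2\,\cJ)\;,\quad\int_{\tau_0}^{+\infty}R^2\,(\cJ+\sfr)\,d\tau<\infty\;.
\ee
Since $(R^2\,\cF)'\le C\,R^2\,\sfr$, the nonnegative function $R^2\,\cF$ has a limit as $\tau\to+\infty$. By \eqref{CK}, we already know that $\|f-\mathfrak B\|_1=O(t^{-1/(d+2)})$.

\subsection{Centre of mass and tails of the second moment}

We have $M\,\bar x=R\int x\,h$, so that $M\,\bar x'=R\int q$. By \eqref{Flux1} with constant fields, and \eqref{Basic},
\[
|\bar x'|\le C\,R\,\big(R^{-1/2}\,\sqrt N+\sfr\big)\le C\,R^{-1/2}\,R^2\,N+C\,R^2\,\sfr\;.
\]
This is integrable by \eqref{Rate}, so $\bar x$ has a limit $x_\infty$. Everything proved so far applies to the translates of $f$. From now on, we assume that $x_\infty=0$.

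For a fixed $r>0$, consider
\[
Z_r(\tau):=\frac12\int(|x|-r)_+^2\,f=\frac{R^2}2\int(|x|-r/R)_+^2\,h\;.
\]
Then $Z_r'=R^2\int S\cdot q$ with $S=(|x|-r/R)_+\,x/|x|$. As long as $r\ge2\,R$, this field vanishes on the support of $B$, so that \eqref{Flux1} and \eqref{Far} give
\[
Z_r'\le C\,\frac Rr\,R^2\,N+C\,R^2\,\sfr\;.
\]
Let $\Lambda\ge4$ and $\tau_0<\tau_1<\tau$. We take $r=\Lambda\,e^\tau/2$, integrate over $(\tau_1,\tau)$ and use \eqref{Rate}:
\[
Z_r(\tau)\le Z_r(\tau_1)+\frac C\Lambda+C\int_{\tau_1}^{+\infty}R^2\,\sfr\;.
\]
As $\tau\to+\infty$, $Z_r(\tau_1)\to0$ by dominated convergence. Letting $\tau_1\to+\infty$ afterwards, we obtain
\be{Tight}
\limsup_{\tau\to+\infty}R^2\int_{|x|>\Lambda}|x|^2\,h\le\frac C\Lambda\;.
\ee

\subsection{Relative entropy: the improved estimate}

Subtracting \eqref{Flux2} from \eqref{Virial} gives $\int(x-T)\cdot q\le E_B-E+C\,\sfr$. On the other hand, by the Cauchy--Schwarz inequality,
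\[
\int(x-T)\cdot q\ge\int h\,(x-T)\cdot T-W\sqrt\cG=\cK-\tfrac12\,W^2-W\sqrt\cG\;.
\]
Therefore
\[
\cT\le W\sqrt\cG+C\,\sfr\;.
\]
By \eqref{Rate}, $R\,W$ is bounded and there is a sequence $\tau_n\to+\infty$ along which $R^2\,(\cG+\sfr)\to0$. Along this sequence, $R^2\,\cT\to0$. We also know that $R\int x\,h\to0$. Then \eqref{Remainder} and \eqref{Tight} show that $\limsup_nR^2\,W^2\le C/\Lambda$ for every $\Lambda\ge4$. Hence $R^2\,\cF=R^2\,(\cT+\frac12\,W^2)$ tends to $0$ along the sequence. Since it has a limit,
\be{Improved}
\lim_{\tau\to+\infty}R^2\,\cF=0\;.
\ee
In the original variables, $\|f-\mathfrak B\|_1\le C\,\sqrt\cF$ by \eqref{CK} and $W_2(f,\mathfrak B)=R\,W\le R\,\sqrt{2\,\cF}$ by \eqref{Talagrand}. This completes the proof of Theorem~\ref{Thm:Main}.

\section{The light fluid delays the best matching profile}\label{Sec4}

The second equation of \eqref{System} can be written as
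\[
(R^2\,\cK)'+d\,R^2\,\cK=d\,R^2\,\cF-c_d\,\mu\,R^{1-d}+O(R^2\,\sfr)\;.
\]
On the right-hand side, the first term tends to $0$ by \eqref{Improved} and the last one is integrable by \eqref{Rate}. Since $2\,R^2\,\cK=\int|x|^2\,(f-\mathfrak B)$, we conclude that
\be{Moment}
\lim_{t\to+\infty}\int|x|^2\,(f-\mathfrak B)\,dx=\left\{\begin{array}{ll}-\,2\,c_1\,\mu\quad&\mbox{if}\;d=1\;,\\[2pt]0&\mbox{if}\;d\ge2\;.\end{array}\right.
\ee

Let $d=1$. On $(-1,1)$, $-\beta=\frac12\,(3\,x^2-1)$ is the second Legendre polynomial, so that $|\widehat\beta(\xi)|^2=2\,\pi\,J_{5/2}(|\xi|)^2/|\xi|$. The classical formula $\int_0^\infty J_\nu(\xi)^2\,\xi^{-2}\,d\xi=1/(\pi\,(\nu^2-1/4))$ for Bessel functions and \eqref{cd} give
\[
c_1=\frac1{3\,\pi}\;.
\]
Since $\int x^2\,\mathfrak B=\frac2{15}\,R^2$ and $\bar x\to0$, \eqref{Moment} means that
\[
R\big(t-\delta(t)\big)^2=R(t)^2-\frac{5\,\mu}\pi+o(1)\;.
\]
With $R^3=3\,t$, this gives $\delta(t)\sim\frac{5\,\mu}{2\,\pi}\,R(t)$. This relation is invariant under the scaling used to normalize the mass, and $R(t)=(9\,M\,t/2)^{1/3}$ in general. Theorem~\ref{Thm:Delay} is proved.

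\section{Global solutions with small slope}\label{Sec5}

We now prove Theorem~\ref{Thm:Existence}. In this section $d=\mu=1$, we use the original variables, and $f'=f_x$. The maximum principle for the slope is due to A.~Zlato\v s \cite{Zlatos}. We need it in pointwise form, and give a proof for small slopes. The construction by regularization is in the spirit of \cite{CCGS}.

\subsection{The contour equation}

Let $f$ be positive and equal to a positive constant plus a function of $\mathrm H^\infty(\R)$. Let $w_\pm:=\alpha+i\,(f(x)\pm f(x-\alpha))$. The stream function is given by Green's function of the half-plane, and its value on the interface is the flux
\[
Q(x)=-\frac1{2\pi}\int_\R\log\left|\frac{w_+}{w_-}\right|\,f'(x-\alpha)\,d\alpha\;.
\]
The Muskat problem becomes $f_t=\cM[f]:=-\,Q'$. Since the principal values of $\int\re(dw_\pm/w_\pm)$ vanish,
\be{Contour}
2\,\pi\,\cM[f](x)=\sum_\pm\mathrm{p.v.}\!\int_\R\big(f'(x)\pm f'(x-\alpha)\big)\,\re\frac1{w_\pm}\,d\alpha\;.
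\ee

Suppose that $f$ attains its minimum at $x$. Let $s:=f(x-\alpha)-f(x)\ge0$ and $g(s):=s/(\alpha^2+s^2)$. The principal values of $\int\mathrm{Im}\,(dw_\pm/w_\pm)$ are $-\pi$ and $0$ respectively, and $\int g(2f(x))\,d\alpha=\pi$. As $g$ is subadditive on $\R^+$, we find
\be{Min}
2\,\pi\,\cM[f](x)=\int_\R\Big[g\big(2f(x)\big)+g(s)-g\big(2f(x)+s\big)\Big]\,d\alpha\ge0\;.
\ee

\subsection{The slope}

We claim that, for some universal constant $m_0>0$,
\be{Slope}
f'(x)=\|f'\|_\infty=m\in(0,2\,m_0]\quad\Longrightarrow\quad\cM[f]'(x)\le0\;.
\ee
Let $F:=f(x)$, $\eta(\alpha):=f(x-\alpha)$, $\ell(\alpha):=F-m\,\alpha$ and $\vartheta:=\arctan m$. We regard $w_\pm=\alpha+i\,(F\pm y)$ as functions of $(\alpha,y)$. Differentiate \eqref{Contour}, using $f''(x)=0$, and add the real part of $2\,m\,e^{2i\vartheta}\int w_+^{-2}\,dw_+=0$. The result is
\[
2\,\pi\,\cM[f]'(x)=\int_\R K(\alpha,\eta)\,(m+\eta')\,d\alpha\;,
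\]
where
\[
K:=\re\left[\frac{(1+i\,m)^2}{(1-i\,m)\,w_+^2}-\frac{1+i\,m}{w_-^2}\right].
\]
Let $I_\pm[\eta]$ be the contributions of $\pm\,\alpha>0$. With $s_\pm:=(F\pm y)/\alpha$, we have
\[
-(\partial_\alpha-m\,\partial_y)\,K=\frac2{\alpha^3}\,\big(\kappa(s_+)-\kappa(s_-)\big)=:G\;,\quad\kappa(s):=\re\frac{(1+i\,m)^2}{(1+i\,s)^3}\;.
\]
Since $\eta-\ell=O(\alpha^3)$ near $0$, the integral $\int_\ell^\eta K\,dy$ vanishes at $\alpha=0$ and at infinity. Differentiating it with respect to $\alpha$, we obtain
\be{Area}
I_\pm[\eta]=\int_{\pm\alpha>0}\int_{\ell(\alpha)}^{\eta(\alpha)}G\,dy\,d\alpha\;.
\ee

The graph of $\eta$ lies in the region $\{y>0\,,\;|s_-|\le m\}$, where we now study the sign of $G$. We have $\kappa(\tan\varphi)=(1+m^2)\cos^3\varphi\,\cos(3\,\varphi-2\,\vartheta)$. For small $m$, this function has a unique global maximum, at $\varphi=\vartheta/2$, which is uniformly nondegenerate. Thus, for $|s|\le m$, the set $\{\kappa>\kappa(s)\}$ is an interval with end points $s$ and $\iota(s)$. By Morse's lemma, $\iota$ is smooth and
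\[
\iota(s)=m-s+O(m^2)\;,\quad\iota'(s)=-1+O(m)\;.
\]

If $\alpha<0$, then $s_+<-|s_-|\le\min\{s_-,\iota(s_-)\}$, so that $G\ge0$. As $\eta\le\ell$ there, $I_-[\eta]\le0$.

If $\alpha>0$, then $s_+>s_-$, and $G>0$ if and only if
\[
\Gamma:=\alpha\,\iota\big((F-y)/\alpha\big)-F-y>0\;.
\]
In any direction $(1,s)$ with $|s|\le m$, the derivative of $\Gamma$ is $m+O(m^2)>0$. Hence $\Gamma$ vanishes at exactly one point $(\alpha_0,y_0)$ of the graph of $\eta$. Let
\[
\tilde\eta(\alpha):=\max\big\{\ell(\alpha)\,,\,0\,,\,y_0+m\,(\alpha-\alpha_0)\big\}\;.
\]
Then $\tilde\eta-\eta$ has the sign of $\alpha-\alpha_0$. Any point between the two graphs is joined to $(\alpha_0,y_0)$ by a segment with slope in $[-m,m]$, so that $G$ also has the sign of $\alpha-\alpha_0$ there. By \eqref{Area}, $I_+[\eta]\le I_+[\tilde\eta]$.

It remains to evaluate $\int K\,(m+\tilde\eta')\,d\alpha$ on the pieces of $\tilde\eta$. The piece on $\ell$ contributes $0$. On the piece where $\tilde\eta=0$, if there is one, $w_+=w_-$ has an argument $\varphi\in(0,\vartheta]$ and
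\[
K=-\,2\,m\,|w_+|^{-2}\,\sin(2\,\vartheta-2\,\varphi)\le0\;.
\]
The final half-line contributes the value of $2\,m\,\re[e^{2i\vartheta}\,(w_+^{-1}-w_-^{-1})]$ at its origin. This value is zero if the origin lies on $\{y=0\}$. If it lies on $\ell$, then $\arg w_-=\vartheta$ and the value is nonpositive, because
\[
2\,\alpha\,\re\frac{e^{2i\vartheta}}{w_\pm}=\cos(2\,\vartheta)+\cos(2\arg w_\pm-2\,\vartheta)\;.
\]
This proves \eqref{Slope}. The symmetric statement at a minimum of $f'$ follows by reflection.

\subsection{Vanishing viscosity}

For $\nu>0$, we solve
\[
f_t=\cM[f]+\nu\,f''\;,\quad f(0,\cdot)=\nu+f_0*\psi_\nu\;,
\]
where $\psi_\nu$ is a mollifier. We use two known properties of $\cM$, on functions $f\ge\nu/2$.
\begin{enumerate}
\item For $s>3/2$, $\cM$ is Lipschitz from bounded subsets of $\nu+\mathrm H^s$ to $\mathrm H^{s-1}$, see \cite{Matioc,NP}.
\item We have $\|\cM[f]\|_2\le C\,\|f'\|_2$, where $C$ depends only on $\nu$ and $\|f\|_{\mathrm W^{1,\infty}}$. This follows from the expression of $Q'$ and the $\mathrm L^2$ bound for the Cauchy integral on Lipschitz graphs \cite{CMM}.
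\end{enumerate}
The first property and Duhamel's formula give a local smooth solution $f_\nu$. By \eqref{Min} and \eqref{Slope}, it satisfies $f_\nu\ge\nu$ and $|f_\nu'|\le m_0$. Since $Q\in\mathrm L^2(\R)$, the mass of $f_\nu-\nu$ is equal to $M:=\int f_0$, and so $f_\nu\le\nu+\sqrt{m_0\,M}$. The second property and Duhamel's formula then bound $f_\nu-\nu$ in $\mathrm H^{7/4}$ on bounded time intervals. Hence $f_\nu$ is global.

The kernel in $Q$ is at most $\frac12\log(1+4\,\|f_\nu\|_\infty^2/\alpha^2)$, so that $Q$ is bounded uniformly in $\nu$. Together with the bound on the slope, this makes the $f_\nu$ equicontinuous in $(t,x)$. Along a sequence $\nu\to0$, they converge locally uniformly to some $f\ge0$, which is bounded in $\mathrm L^1\cap\mathrm L^\infty$.

For each $t$, the densities $\rho_\nu$ converge to $\rho$ in $\mathrm L^2_{\rm loc}(\overline\HH)$. The velocity $u_\nu$ is the orthogonal projection of $-(\rho_\nu-\mathbf 1_{\{y<\nu\}})\,\mathbf e_y$ on the divergence free fields tangent to the bottom. It is therefore bounded in $\mathrm L^2(\HH)$, and converges weakly to the field $u$ of \eqref{Darcy}. Finally, $f_\nu$ satisfies \eqref{Weak} up to the term $\nu\int_0^t\!\int\varphi(x,f_\nu)\,f_\nu''$, which is $O(\nu)$ after an integration by parts. Passing to the limit proves Theorem~\ref{Thm:Existence}.

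\section{Conclusion}

As long as its interface remains a bounded graph, a finite volume of heavy fluid with finite second moment spreads according to the Barenblatt solution, whatever the viscosity ratio and the roughness of the interface. The rate of convergence is the same as for Boussinesq's equation. The light fluid leaves no trace in the first inequality of \eqref{System}, but it appears as a source term in the equation for the second moment. For planar flows this term produces a delay $\frac{5\,\mu}{2\,\pi}\,R(t)$, which eventually exceeds any fixed shift of the time origin. For $d\ge2$ the source term is of lower order, and \eqref{Moment} only gives $\delta(t)=o(t^{d/(d+2)})$. The size of the delay in that case, and the behaviour of interfaces which turn over, remain open.

\end{document}
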